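# The optimal constant in the lower bound for s-Frobenius numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliev, Henk and Linke proved an optimal lower bound for the $s$-Frobenius number in terms of an unknown constant: the least density of an $s$-fold lattice covering of $\mathbb R^d$ by a simplex. We show that this density is $s+d$ up to a factor polylogarithmic in $d$, uniformly in $s$. For $s=1$ we raise the general lower bound from $1+2^{-3d-7}$ to $(d+1)/e$. We also show that the density exceeds $s$ by at least $(d(s+d))^{1/2-o(1)}$ when $\log s=o(\sqrt d)$. This exponent is sharp for translative coverings.

## 1. Introduction

Throughout, $n=d+1\ge3$. Let $a\in\mathbb Z^n_{>0}$ be primitive. The $s$-Frobenius number $F_s(a)$ is the largest integer with fewer than $s$ representations as a nonnegative integer combination of $a_1,\dots,a_n$.

Let $S_d=\{x\in\mathbb R^d_{\ge0}:\sum x_j\le1\}$. Let $\Theta_s(d)$ be the infimum of the densities of lattice arrangements $S_d+L$ that cover every point at least $s$ times. The main theorem of Aliev, Henk and Linke [1, Theorem 1.1], due to Aliev and Gruber [2] for $s=1$, states that
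$$
F_s(a)\ge \vartheta_s(S_d)\,(a_1\cdots a_n)^{1/d}-\sum_i a_i,
\qquad \vartheta_s(S_d)=\big(d!\,\Theta_s(d)\big)^{1/d}, \tag{1}
$$
and that no larger constant is admissible. What it leaves open is the size of the constant.

We also write $\Theta^*_s(d)\le\Theta_s(d)$ for the infimum over periodic arrangements $S_d+X$, where the multiset $X$ is a finite union of cosets of a lattice. Arbitrary translative coverings give the same infimum, as one sees by periodizing a large cube.

### Previous results

The best bounds I am aware of are the following.

* **General $s$.** The volume bound gives $\Theta_s(d)\ge s$; see Aliev, Fukshansky and Henk [3]. In the plane, $\Theta_s(2)=\Theta_s^*(2)=s+\frac12$ (Sriamorn; Sriamorn and Wetayawanich [4]).
* **The case $s=1$.** Xue [5] recently proved $\Theta_1(3)=125/63$. Fu, Xue and Zong [6] proved $\Theta_1(4)\ge343/264$. For general $d$, Xue and Zong [7] proved $\Theta_1(d)\ge1+2^{-3d-7}$. Li, Fu and Zhang [8] proved $\Theta_1^*(3)\ge1+\sqrt2/1152$.
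* **Upper bounds.** Following Ordentlich, Regev and Weiss [9] and Li and Liu [10], a preprint of OpenAI [11] gives $\Theta_1(d)=O(d\log d)$. Hence $\Theta_s(d)=O(sd\log d)$. Lund's smooth coverings [12] give $\Theta_s(d)=O(s+d^2)$.

These results do not decide whether $\Theta_1(d)$ stays bounded away from $1$.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all $d\ge2$ and $s\ge1$,
$$
s+\frac d{225}\le\Theta_s^*(d)\le\Theta_s(d)\le C\,(s+d\log d)(\log d)^{\log_2e}.
$$

For small $s$ we have a better constant in the lower bound.

**Theorem 2.** For $1\le s\le n$,
$$
\Theta_s^*(d)\ge n\Big(1-\frac{n-s+1}{n^2}\Big)^{n-1}>n\,e^{(s-1)/n-1}.
$$

Thus $\Theta_1^*(3)\ge27/16$, $\Theta_1(4)\ge256/125$, and $\Theta_1(d)>(d+1)/e$. By [11], the last bound is sharp up to a factor $O(\log d)$.

For large $s$ the excess over the volume bound is much larger than $d$.

**Theorem 3.** If $d\to\infty$ and $\log s=o(\sqrt d)$, then
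$$
\Theta_s(d)-s\ \ge\ \Theta_s^*(d)-s=\big(d(s+d)\big)^{1/2+o(1)}.
$$

Combining Theorems 1 and 2 with (1) and Stirling's formula gives an explicit form of the theorem of [1].

**Corollary.** For all $n\ge3$, $s\ge1$ and primitive $a\in\mathbb Z^n_{>0}$,
$$
F_s(a)\ge\Big((n-1)!\,\max\Big\{\frac ne,\ s+\frac{n-1}{225}\Big\}\,a_1\cdots a_n\Big)^{1/(n-1)}-\sum_i a_i .
$$
The coefficient of $(a_1\cdots a_n)^{1/(n-1)}$ is optimal up to a factor $1+O(\log\log n/n)$, uniformly in $s$. For fixed $s$ and $d\to\infty$,
$$
\vartheta_s(S_d)=\frac de+\frac{3}{2e}\log d+O(\log\log d).
$$

The earlier bounds only placed the coefficient of $\log d$ between $1/(2e)$ and $3/(2e)$.

The upper bound in Theorem 1 is weaker than [11] for bounded $s$. For large $d$ it improves both earlier upper bounds when $(\log d)^2\le s\le(d/\log d)^2$. I do not close the logarithmic gap in Theorem 1, and I do not prove that the exponent in Theorem 3 is attained by lattices.

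## 2. Homogeneous coordinates

In Sections 2–5, $S_d+X$ is a periodic $s$-fold covering of density $\theta$, and $\Delta=\theta-s$.

The *height* of $x\in\mathbb R^n$ is $h(x)=\sum x_j$. Embed $X$ in the hyperplane $h=0$ by $v\mapsto(v,-\sum v_j)$. Define
$$
N(x)=\#\{v\in X: v\le x\},
$$
where the order is coordinatewise and points are counted with multiplicity. If $h(x)=t\ge0$, then $v\le x$ means exactly that $(x_1,\dots,x_d)$ lies in the translate of $tS_d$ by $v$.

Let $\mathbb E_t$ denote the mean of a periodic function over the hyperplane $h=t$. Then
$$
N(x)\ge s\quad\text{if }h(x)\ge1,\qquad\qquad \mathbb E_tN=\theta t^d\quad(t\ge0). \tag{2}
$$
For fixed $y$ and periodic $G$ we have $\mathbb E_tG(x+y)=\mathbb E_{t+h(y)}G$. So the mean of an iterated difference of $N$ in coordinate directions is the corresponding iterated difference of $\theta t^d$.

## 3. Proof of Theorem 2

We enlarge the simplex and then remove points by moving their nearest facets. This adapts the shaving argument that Bukh and Chao [13] used to find empty axis-parallel boxes.

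The claimed bound is less than $n$, so we may assume $\theta\le n$. Choose $t\ge1$ with $\theta t^d=n$. For $x$ of height $t$ and $v\le x$, call $\delta_v=\min_j(x_j-v_j)$ the *depth* of $v$. Since
$$
\sum_{v\le x}\delta_v=\int_0^{t/n}N(x-u\mathbf 1)\,du,
$$
equation (2) gives
$$
\mathbb E_t\sum_{v\le x}\delta_v=\theta\int_0^{t/n}(t-nu)^d\,du=\frac{\theta t^n}{n^2}=\frac tn. \tag{3}
$$

Fix $x$, and select the $N(x)-s+1$ points of least depth. For each selected $v$, subtract $\delta_v+\varepsilon$ from a coordinate of $x$ at which its depth is attained. The resulting point $x'$ has $N(x')<s$, so $h(x')<1$ by (2). Letting $\varepsilon\downarrow0$, we see that the selected depths sum to at least $t-1$. As they are the smallest depths,
$$
\sum_{v\le x}\delta_v\ge(t-1)\frac{N(x)}{N(x)-s+1}.
$$

The function $y\mapsto y/(y-s+1)$ is convex on $[s,\infty)$, and $\mathbb E_tN=n$. Jensen's inequality and (3) give
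$$
\frac tn\ge\frac{(t-1)n}{n-s+1},\qquad\text{that is,}\qquad \frac1t\ge1-\frac{n-s+1}{n^2}.
$$
Since $\theta=nt^{-d}$, the first inequality follows. The second holds because $(1-u/n)^{n-1}>e^{-u}$ for $0<u\le1$. ∎

## 4. The lower bound in Theorem 1

Let $m=\lfloor n/2\rfloor\ge d/2$.

Suppose first that $s<m$. Then $n\ge4$ and $s\le n/2-1$. The function $ne^{(s-1)/n-1}-s$ decreases in $s$ in this range, so Theorem 2 gives
$$
\Delta\ge ne^{-1/2-2/n}-\frac{n-2}2\ge\Big(e^{-1/2}-\frac12\Big)(n-2)>\frac d{225}.
$$

Now suppose $s\ge m$. Put
$$
K=3s,\quad \eta=\frac1{15ds},\quad c=K\eta=\frac1{5d},\quad b=1-m\eta\ge1-\frac1{15d},\quad w_0=\theta d\eta\ge\frac1{15}.
$$
Let $W_j(x)=N(x+\eta e_j)-N(x)$. This is a nonnegative integer, and it is nondecreasing in each $x_i$ with $i\ne j$. Its mean at height $t$ is $w(t)=\theta((t+\eta)^d-t^d)$.

**Step 1: two increments often differ.** We claim that for $j\ne k$,
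$$
\mathbb E_b(W_k-W_j)_+\ge\frac{29}{90}w_0-\frac\Delta K. \tag{4}
$$
Relabel so that $j=1$ and $k=2$. A third coordinate exists since $n\ge3$. For $z$ of height $b-c$ and $0\le i<K$, set
$$
x^{i}=z+i\eta e_1+(c-i\eta)e_3,\qquad U_i=W_1(z+i\eta e_1).
$$
Each $x^i$ has height $b$, and $W_1(x^i)\ge U_i$ and $W_2(x^i)\ge W_2(z)$.

Let $f(z)=N(z+(c+m\eta)e_1)-s$. By (2), $f$ is nonnegative and has mean $\Delta$. Telescoping gives
$$
\sum_iU_i=N(z+ce_1)-N(z)\le s+f(z).
$$
So there are integers $0\le U_i'\le U_i$ with $\sum U_i'\le s$ and $\sum(U_i-U_i')\le f(z)$. At least $K-s$ of the $U'_i$ vanish. Moreover,
$$
\big(W_2(x^i)-W_1(x^i)\big)_+\ge\big(W_2(z)-U_i'\big)_+-\big(W_1(x^i)-U_i'\big).
$$
Sum over $i$ and average over $z$. This yields
$$
K\,\mathbb E_b(W_2-W_1)_+\ge(K-s)\,w(b-c)-Kw(b)+\theta\big(b^d-(b-c)^d\big)-\Delta .
$$
We have $w(b)\le w_0$. Convexity and Bernoulli's inequality give
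$$
w(b-c)\ge w_0(b-c)^{d-1}\ge\tfrac{11}{15}w_0,
$$
$$
\theta\big(b^d-(b-c)^d\big)\ge Kw_0(b-c/2)^{d-1}\ge\tfrac56Kw_0.
$$
Since $\frac23\cdot\frac{11}{15}-\frac16=\frac{29}{90}$, this proves (4).

**Step 2: choose the smaller increment in each of $m$ pairs.** Let $x$ have height $b$, and put $x^+=x+\eta(e_1+\dots+e_{2m})$. Let $R(x)$ count the $v\le x^+$ that exceed $x$ in at least two coordinates. Those exceeding $x$ in two prescribed coordinates are counted by a second difference of $N$. Hence
$$
\mathbb E_bR\le\binom{2m}2\theta d^2\eta^2(1+m\eta)^{d}\le\frac{2e^{1/15}}{15}mw_0\le\frac{13}{90}mw_0.
$$

In each pair $\{2p-1,2p\}$, $p\le m$, add $\eta$ to a coordinate $j$ with the smaller value of $W_j(x)$. The new point has height $1$, so
$$
s\le N(x)+\sum_{p=1}^m\min\{W_{2p-1}(x),W_{2p}(x)\}+R(x).
$$
Take means, using $\min\{W_j,W_k\}=W_k-(W_k-W_j)_+$ and (4). By convexity, $\theta b^d+mw(b)\le\theta$. We obtain
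$$
\Big(1+\frac mK\Big)\Delta\ge\frac{16}{90}\,mw_0 .
$$
As $m/K\le1/3$ and $w_0\ge1/15$, it follows that $\Delta\ge2m/225\ge d/225$. ∎

## 5. The lower bound in Theorem 3

For $s<n$ the bound follows from Section 4. Assume $s\ge n$ and fix an integer $q\ge10$. It suffices to prove, for every such $q$, that
$$
\Delta\ge(sn)^{1/2}s^{-4/q-o(1)}. \tag{5}
$$
In this section $n\to\infty$ with $q$ fixed, and all estimates are uniform in the covering. Put
$$
m=\lfloor n/2\rfloor,\quad \kappa=\frac{\sqrt n}{\log s},\quad \tau=\Big\lceil\frac{3\log s}{\log\kappa}\Big\rceil,\quad r=(3q)^q\tau,\quad D=\Big\lceil\frac{\log s}{\sqrt{\log\log\kappa}}\Big\rceil .
$$
Then $\kappa\to\infty$, $r=O(\log s/\log\kappa)$ and $D=o(\log s)$. Consequently, for every constant $C\ge1$ and large $n$,
$$
\kappa^\tau\ge s^3,\qquad C^{D+r}=s^{o(1)},\qquad D^2/m\le\kappa^{-2},\qquad (Cr/D)^D\le s^{-3}. \tag{6}
$$

We reduce (5) to a one-sided discrepancy bound for hypergraphs. Let $\mathcal H$ be a finite multiset of subsets of $[2m]=\{1,\dots,2m\}$, called *edges*. Give each edge $A$ the *weight* $2^{-|A|}$. Let $P(Y)$ be the number of edges contained in $Y$, and let $\bar P$ be the mean of $P(Y)$ over all $m$-subsets $Y$ of $[2m]$.

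**Proposition 4.** Suppose that

1. $P(Y)\ge s$ for every $m$-subset $Y$;
2. every edge has size at most $D$, and the total weight is at most $2s$;
3. the edges of size less than $r$ have total weight at most $s/4$.

Then $\bar P-s\ge(sn)^{1/2}s^{-4/q-o(1)}$.

### 5.1. Proposition 4 implies (5)

We may assume $\Delta\le s/10$, since otherwise (5) is immediate. Let $\eta=4r/(md)$, and let $x$ have height $1-m\eta$. For each $v\in X$ with $v\le x+\eta\mathbf 1_{[2m]}$, form the edge $\{j:v_j>x_j\}$. Then $P(Y)=N(x+\eta\mathbf 1_Y)$. By (2), condition 1 holds, and $\bar P-s$ is nonnegative with mean $\Delta$ as $x$ varies.

*Large edges.* The number of edges containing a prescribed $D$-set is a $D$-fold difference of $N$. So, by (6), the mean number of edges of size at least $D$ is at most
$$
\binom{2m}D\theta(d\eta)^D(1+m\eta)^d\le\theta e^{4r}(8er/D)^D=o(1).
$$

*Small edges.* Let $\xi$ be uniform on $\{\xi\in\mathbb R^n_{\ge0}:h(\xi)=1\}$, and let $Z=\#\{j\le m:\xi_j<\eta\}$. Unfolding the periodic mean shows that the edges of size less than $r$ contribute $\theta\Pr(Z<r)$ to $\bar P$ on average.

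The events $\xi_j<\eta$ are pairwise negatively correlated, because $(1-2\eta)^d\le(1-\eta)^{2d}$. Thus
$$
\operatorname{Var}Z\le\mathbb EZ=m\big(1-(1-\eta)^d\big)\in[3r,4r].
$$
Chebyshev's inequality gives $\Pr(Z<r)\le1/r\le1/100$.

By Markov's inequality there is an $x$ with no edge larger than $D$, with $\bar P-s\le3\Delta$, and with the small edges contributing at most $3\theta/100$ to $\bar P$. Since $D^2=o(m)$, each edge $A$ lies in a random $m$-set with probability $(1+o(1))2^{-|A|}$. Conditions 2 and 3 follow, and Proposition 4 gives (5).

### 5.2. Proof of Proposition 4

The number $M$ of edges satisfies $M\le2^{D+1}s=s^{1+o(1)}$. In this subsection $w(B)$ denotes the total weight of the edges containing $B$.

We find a family of nearly disjoint sets carrying large Fourier coefficients of $P$, and then bias $Y$ against all of them at once. The maximization in Step 2 is the standard device for finding spread families, as in [14]. The local biasing in Step 4 is in the spirit of [15].

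**Step 1: heavy vertices.** Call $j$ *heavy* if $w(\{j\})>100D^2s/m$. Since $\sum_jw(\{j\})\le2Ds$, at most $m/(50D)$ vertices are heavy. A random $m$-subset of the remaining vertices contains a given edge $A$ with probability at most
$$
2^{-|A|}\Big(1-\frac1{100D}\Big)^{-D}\le\frac{100}{99}\,2^{-|A|}.
$$
By condition 1, the edges without heavy vertices have total weight at least $0.99s$. Call such an edge *regular* if its size is at least $r$. By condition 3, the regular edges have total weight at least $s/2$.

**Step 2: a test family.** We find an integer $k\ge\tau$ and a family $\mathcal B$ of at most $M$ sets such that

* **(a)** $2qk\le|B|\le D$ for $B\in\mathcal B$, and distinct members share fewer than $k$ vertices;
* **(b)** $w(B\setminus J)\le\kappa^{|J|}w(B)$ whenever $J\subseteq B\in\mathcal B$;
* **(c)** every vertex lies in at most $s^{1+o(1)}/n$ members;
* **(d)** $\sum_{B\in\mathcal B}w(B)\ge s^{1-1/q-o(1)}$.

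For $0\le i\le q$ let $k_i=(3q)^i\tau$. For a regular edge $A$, let $g_i(A)$ be the maximum of $w$ over the $k_i$-subsets of $A$. Then
$$
2s\ge g_0(A)\ge\dots\ge g_q(A)\ge2^{-D}.
$$
So $g_{i-1}(A)\le\rho\,g_i(A)$ for some $i\ge1$, where $\rho=(2^{D+1}s)^{1/q}$. Fix an $i$ that works for a collection $\mathcal A$ of regular edges of total weight at least $s/(2q)$. Put $k=k_{i-1}$.

For $A\in\mathcal A$, choose $B_A$ maximizing $\kappa^{|B|}w(B)$ among the subsets $B\subseteq A$ of size at most $k_i$. Then $B_A$ satisfies (b), and
$$
w(B_A)\ge\kappa^{k_i-|B_A|}g_i(A).
$$
This has two consequences. Since $\kappa^\tau>2^{D+1}s$, we have $|B_A|>k_i-\tau\ge2qk$. Also, every $k$-subset $J\subseteq B_A$ satisfies $w(J)\le g_{i-1}(A)\le\rho\,w(B_A)$.

Let $\mathcal B$ be a maximal family of sets $B_A$ whose pairwise intersections have size less than $k$. Then (a) and (b) hold. Property (c) holds because a vertex that is not heavy lies in at most $2^D\cdot100D^2s/m$ edges. By maximality, each $A\in\mathcal A$ contains a $k$-subset of some member of $\mathcal B$. Therefore
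$$
\frac{s}{2q}\le2^D\rho\sum_{B\in\mathcal B}w(B),
$$
which gives (d).

**Step 3: a random matching.** Choose a uniformly random perfect matching $\pi$ of $[2m]$. Given $\pi$, let $\sigma\in\{\pm1\}^{2m}$ be uniform subject to having opposite signs on every pair. Put
$$
\phi_A=\prod_{j\in A}\frac{1+\sigma_j}2,\qquad \chi_B=\prod_{j\in B}\sigma_j,\qquad f=\sum_{A\in\mathcal H}\phi_A-s.
$$
Then $f=P(\{j:\sigma_j=1\})-s\ge0$, and $\mathbb E_\pi\mathbb E_\sigma f=\bar P-s$.

Write $\bar A$ for the set of pairs meeting $A$. Call $A$ *free* if it contains no pair. For free $B$,
$$
\mathbb E_\sigma[\phi_A\chi_B]=\begin{cases}(-1)^{|B\setminus A|}\,2^{-|A|}&\text{if $A$ is free and }\bar B\subseteq\bar A,\\0&\text{otherwise.}\end{cases}
$$
A set $A$ of size at most $D$ fails to be free with probability at most $D^2/m$. If $J$ is disjoint from $A$ and $|J|\le D$, exposing partners one at a time gives
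$$
\Pr(J\text{ is matched into }A)\le(D/m)^{|J|}. \tag{7}
$$
Fix $B\in\mathcal B$, and group the edges according to $J=B\setminus A$. By (7), (b) and (6),
$$
\begin{aligned}
\mathbb E_\pi\big[\mathbf 1_{B\text{ free}}\,\mathbb E_\sigma[f\chi_B]\big]
&\ge\Big(1-\frac{D^2}m\Big)w(B)-\sum_{\emptyset\ne J\subseteq B}\Big(\frac Dm\Big)^{|J|}w(B\setminus J)\\
&\ge\Big(2-\frac{D^2}m-\Big(1+\frac{\kappa D}m\Big)^D\Big)w(B)\ \ge\ \frac{w(B)}2 .
\end{aligned} \tag{8}
$$

Call $\pi$ *bad* if $|\bar B\cap\bar B'|\ge2k$ for two distinct members of $\mathcal B$. By (a), this requires $k$ vertices of $B\setminus B'$ to be matched into $B'$. So (7) and (6) give
$$
\Pr(\pi\text{ bad})\le M^2(D^2/m)^k\le M^2s^{-6}.
$$

Declare each pair *active* independently with probability $1/2$. If $\pi$ is bad, put $\mathcal B'=\emptyset$. Otherwise let $\mathcal B'$ consist of the free members of $\mathcal B$ that meet exactly one active pair. Set
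$$
\Gamma=\sum_{B\in\mathcal B'}\mathbb E_\sigma[f\chi_B].
$$
Given any $\pi$, a free $B$ meets exactly one active pair with probability $|B|2^{-|B|}\ge2^{-D}$. Also $|\mathbb E_\sigma[f\chi_B]|\le M$, so discarding the bad matchings changes the mean of $\Gamma$ by at most $M^4s^{-6}=o(1)$. Hence (8) and (d) give
$$
\mathbb E\,\Gamma\ge s^{1-1/q-o(1)}. \tag{9}
$$

**Step 4: biasing the active pairs.** Fix $\pi$ and the active pairs. Describe $\sigma$ by one sign per pair, writing $z=(z_p)$ for the active signs and $y$ for the others.

Each $\phi_A$ is either zero or a product of factors $(1\pm y_p)/2$ and $(1\pm z_p)/2$ over distinct pairs. So $f$ has a multilinear expansion
$$
f(y,z)=\sum_Ic_I(y)z^I,\qquad z^I=\prod_{p\in I}z_p,\qquad \sum_{I\ne\emptyset}|c_I(y)|\le M.
$$
By multilinearity, $f(y,z)\ge0$ for all real $z$ with $\|z\|_\infty\le1$. It follows that, for every real vector $z$,
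$$
\sum_{|I|<q}c_I(y)z^I\ge-M\|z\|_\infty^q. \tag{10}
$$
Indeed, if $\|z\|_\infty\le1$, the omitted terms total at most $M\|z\|_\infty^q$. If $\|z\|_\infty>1$, use $c_\emptyset(y)=f(y,0)\ge0$ and bound the other retained terms in absolute value.

For each active pair $p$, define $T_p(y)$ by
$$
z_pT_p(y)=\sum_{B\in\mathcal B':\,p\in\bar B}\chi_B.
$$
The sets $\bar B$, $B\in\mathcal B'$, are distinct. So by (c), $T_p$ is a sum of at most $s^{1+o(1)}/n$ distinct monomials of degree at most $D$, with coefficients $\pm1$.

Bonami's inequality [16, Theorem 9.21] states that $\|T\|_q\le(q-1)^{D/2}\|T\|_2$ for a polynomial $T$ of degree at most $D$ in independent uniform signs. Hence $\|T_p\|_q\le s^{o(1)}(s/n)^{1/2}$. Put
$$
\lambda=(n/s)^{1/2}s^{-3/q}\le s^{-3/q}.
$$
Substitute $z_p=-\lambda T_p(y)$ in (10) and average over $y$. The right side has mean at least
$$
-M\sum_p\lambda^q\|T_p\|_q^q\ge-Mn\,s^{-3+o(1)}=-o(1).
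$$

On the left side, the terms with $|I|=\ell$ have total mean
$$
(-\lambda)^\ell\sum_{\{B_1,\dots,B_\ell\}}\mathbb E_\sigma[f\chi_{B_1}\cdots\chi_{B_\ell}],
$$
where the sum is over $\ell$-subsets of $\mathcal B'$ whose members have distinct active pairs. For $\ell=0$ this is $\mathbb E_\sigma f$, and for $\ell=1$ it is $-\lambda\Gamma$.

Let $2\le\ell<q$. The constant $-s$ in $f$ contributes nothing. A summand $\phi_A$ contributes at most $1$ in absolute value to each expectation. It contributes only if every pair lying in exactly one $\bar B_i$ belongs to $\bar A$. In that case, for each $i$,
$$
|\bar B_i\cap\bar A|\ge2qk-2k(\ell-1)\ge2k.
$$
A $2k$-subset of $\bar A$ lies in at most one $\bar B$ with $B\in\mathcal B'$. So, given $A$, there are at most $2^D$ choices for each $B_i$. The terms with $2\le\ell<q$ therefore have total absolute value at most
$$
M\sum_{\ell\ge2}(2^D\lambda)^\ell\le\lambda s^{1-3/q+o(1)}.
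$$

We have shown that
$$
\mathbb E_\sigma f\ge\lambda\Gamma-\lambda s^{1-3/q+o(1)}-o(1).
$$
Average over the matching and the active pairs. By (9), and since $q\ge10$, the first term on the right dominates. Thus
$$
\bar P-s\ge\lambda s^{1-1/q-o(1)}=(sn)^{1/2}s^{-4/q-o(1)}.\qquad∎
$$

## 6. Upper bounds

### 6.1. The upper bound in Theorem 3

This is the standard random construction. Put
$$
G=d^2s,\qquad \Lambda=1+d\log G,\qquad V=s+2\Lambda+\sqrt{2s\Lambda}.
$$
Then $(V-s)^2\ge2V\Lambda$. Let $X$ be the union of $\lceil d!\,V\rceil$ independent uniformly random cosets of $\mathbb Z^d$.

The multiplicity of $S_d+X$ at a fixed point is binomial, with mean in $[V,V+1]$. By Chernoff's bound it is less than $s$ with probability at most $e^{-\Lambda}<G^{-d}$. So for some $X$, every point of $G^{-1}\mathbb Z^d$ is covered at least $s$ times.

Since $[0,1/G]^d\subseteq(d/G)S_d$, the arrangement $(1+d/G)S_d+X$ is an $s$-fold covering. Its density is at most
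$$
(V+1)e^{1/s}=s+O\big(\Lambda+\sqrt{s\Lambda}\big)\le s+\big(d(s+d)\big)^{1/2+o(1)}.
$$
This completes the proof of Theorem 3. ∎

### 6.2. The upper bound in Theorem 1

We follow Rogers's method of adding dimensions [18], tracking an exponential moment of the multiplicity in place of the uncovered density.

Passing to a superlattice of index $j$ shows that
$$
\Theta_{js}(d)\le j\,\Theta_s(d). \tag{11}
$$
In particular, after adjusting $C$, we may assume that $d$ is large.

We use the following theorem of Rogers [17], as stated in [9, §2.2]. Let $\eta_m=\frac m4\log\frac{27}{16}-3\log m$, and let $J\subset\mathbb R^m$ be a Borel set of volume $V\le\eta_m$. For a Haar-random lattice $L$ of determinant $1$, the complement of $J+L$ has expected density $e^{-V}+O(e^{-\eta_m})$, with an absolute implied constant. For $V=m/10$ and large $m$, this is at most $2e^{-m/10}$.

For a body $Q$ and a lattice $L$, let $\nu(x)$ be the multiplicity of $Q+L$ at $x$, and let $\beta(Q,L)$ be the mean of $2^{-\nu(x)}$. Put $k=\lceil\log_2(200\log d)\rceil$ and $m=d-k\ge d/2$.

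**The initial lattice.** Let $T\subset\mathbb R^m$ be a simplex of volume $m/5$. Partition it into $2u$ Borel sets of equal volume, where $u=\lfloor m/30\rfloor$. If $T+L$ covers $x$ at most $u$ times, then $x\notin J+L$ for some union $J$ of $u$ parts. By Rogers's theorem, some lattice $L$ of determinant $1$ satisfies
$$
\beta(T,L)\le2^{-u}+4^u\cdot2e^{-m/10}\le e^{-m/50}.
$$

**Adding a dimension.** Given $Q$ and $L$, let $L_y=(L\times\{0\})+\mathbb Z(y,1)$. For $0\le t<1$, the arrangement $(Q\times[0,2])+L_y$ covers $(x,t)$ at least $\nu(x)+\nu(x+y)$ times. Averaging over $y$ modulo $L$, we find a $y$ with
$$
\beta(Q\times[0,2],L_y)\le\beta(Q,L)^2.
$$
After $k$ steps we obtain $Q=T\times[0,2]^k$, of volume $O(d\log d)$, and a lattice $L\subset\mathbb R^d$ of determinant $1$ with
$$
\beta(Q,L)\le\exp(-2^km/50)\le d^{-2d}.
$$

**Covering every point.** Let $s_0=\lfloor d\log d\rfloor$. The set where $\nu<s_0$ has density at most $2^{s_0}d^{-2d}<\frac12d^{-d}$.

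The set $Q+L$ has density at least $1/2$, and so does its dilate $d^{-1}(Q+L)$. This dilate is a union of $d^d$ translates of $d^{-1}Q+L$. Hence $d^{-1}Q+L$ has density at least $\frac12d^{-d}$.

It follows that every set $x-d^{-1}Q$ contains a point where $\nu\ge s_0$. By convexity, $(1+1/d)Q+L$ is an $s_0$-fold covering. Its density is $O(d\log d)$.

**Passing to a simplex.** The body $(1+1/d)Q$ is an affine image of $Q'=\frac md S_m\times[0,1/d]^k\subseteq S_d$, and
$$
\frac{\operatorname{vol}S_d}{\operatorname{vol}Q'}=\frac{m!\,d^k}{d!}\Big(\frac dm\Big)^m\le\Big(\frac dm\Big)^d=O(e^k)=O\big((\log d)^{\log_2e}\big).
$$
Thus $\Theta_{s_0}(d)=O\big(s_0(\log d)^{\log_2e}\big)$. Applying (11) with $j=\lceil s/s_0\rceil$ completes the proof of Theorem 1. ∎
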